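\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,a4wide}

\newcommand{\nP}{\ensuremath{\mathsf{\#P}}}
\newcommand{\FP}{\ensuremath{\mathsf{FP}}}
\newcommand{\FPnP}{\ensuremath{\mathsf{FP}^{\mathsf{\#P}}}}
\newcommand{\nCSP}{\ensuremath{\mathsf{\#CSP}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\redT}{\leq_{\mathrm T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Dichotomy for Weighted Boolean \#CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the dichotomy theorem of Dyer, Goldberg
and Jerrum for Boolean counting constraint satisfaction with non-negative
rational weights. The theorem says that the partition function is
computable in polynomial time if all the constraint functions are of
product type, or all are pure affine, and is \FPnP-complete otherwise.
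We regard a constraint function as a probability distribution. Unless the
problem is \nP-hard, each coordinate is either determined by, or
independent of, any given set of other coordinates. Three applications of
this alternative yield the two tractable classes. The proof needs no
pinning and no induction on arity, and the only external hardness result
that it requires is Valiant's, for counting independent sets.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the classification of weighted Boolean
counting constraint satisfaction problems, which is due to Dyer, Goldberg
and Jerrum~\cite{DGJ}. Each such problem, $\nCSP(\F)$, is specified by a
finite set~$\F$ of non-negative functions, and asks for the total weight
of all assignments to the variables of an instance. The classification,
stated as Theorem~\ref{thm:main} below, identifies two tractable families
and shows that everything else is \nP-hard.

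The algorithms are easy, and the work lies in proving hardness. The
original argument establishes a pinning lemma, which allows variables to be
fixed to constants. It deals with non-affine supports by an induction on
arity with four cases. It then extracts a ternary parity function, removes
its weights by symmetrisation and interpolation, and reduces from the
weight enumerator of a linear code. A further induction produces the unary
weight needed for that reduction.

None of those steps is needed here. We study a function through its
marginals, and we show that every hard set~$\F$ defines a non-singular
symmetric $2\times2$ matrix with positive entries, using at most four
constraints. Such a matrix is already known to give a \nP-hard problem.

\subsection{Constraint satisfaction}

In the unweighted problem $\nCSP(\Gamma)$, we are given Boolean variables
and a list of constraints, each requiring some tuple of variables to lie in
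a relation from a fixed finite set~$\Gamma$. The task is to count the
assignments that meet all the constraints. A relation is \emph{affine} if
it is the solution set of a system of linear equations over
$\mathrm{GF}(2)$. The following result is the ancestor of
Theorem~\ref{thm:main}. We do not assume it, and it follows from the proof
below.

\begin{theorem}[Creignou and Hermann~\cite{CH}]\label{thm:CH}
If all the relations in $\Gamma$ are affine, then $\nCSP(\Gamma)$ is in\/
\FP. If not, it is \nP-complete.
\end{theorem}

A dichotomy for arbitrary finite domains was obtained by
Bulatov~\cite{Bulatov}. Dyer and Richerby~\cite{DR} gave another proof,
based on a rank condition that they called strong balance.

\subsection{Weighted \#CSP}

Write $\F_2$ for the set of functions $f\colon\{0,1\}^k\to\mathbb Q_{\geq0}$,
of all arities $k\geq0$, and fix a finite set $\F\subseteq\F_2$. An
\emph{instance}~$I$ of $\nCSP(\F)$ has a finite set~$V$ of variables and a
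list of \emph{constraints} $(f_1,s_1),\dots,(f_m,s_m)$. Here $f_r\in\F$,
and $s_r$ is a tuple of variables, with repetitions allowed, whose length
is the arity of~$f_r$. The required output is the \emph{partition function}
\[
 Z(I)=\sum_{\sigma\colon V\to\{0,1\}}w_I(\sigma),
 \qquad\text{where}\quad
 w_I(\sigma)=\prod_{r=1}^m f_r(\sigma(s_r)).
\]

Theorem~\ref{thm:main} has been extended to weights of mixed sign by
Bulatov, Dyer, Goldberg, Jalsenius and Richerby~\cite{BDGJR}, whose proof
builds on the non-negative case. Cai, Lu and Xia~\cite{CLX} extended it to
complex weights; see also the book~\cite{CC}. Their proof, like the
original, proceeds by pinning and arity reduction.

The work closest to ours in method is that of Cai, Chen and Lu~\cite{CCL},
who treat non-negative weights on any finite domain. They show that
\nP-hardness can be avoided only if $\F$ is \emph{weakly balanced}, and
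that weakly balanced functions agree on their supports with products of
unary functions. Their tractability criterion quantifies over all
instances, and does not list the tractable Boolean functions. Chen et
al.~\cite{Chen} study balance when all unary functions are available. We
borrow the notion of weak balance, but prove all that we need about it. Our
contribution is the direct passage, in Section~\ref{sec:proof}, from weak
balance to the two explicit classes.

\subsection{Some Notation}

The \emph{support} of a function is the set on which it is non-zero. A
function in $\F_2$ is \emph{pure affine} if its support is affine and it is
constant on its support. It is of \emph{product type} if it is a constant
times a product of unary functions, equalities $[x_i=x_j]$ and
disequalities $[x_i\neq x_j]$. Here $[P]$ is $1$ if $P$ holds and $0$
otherwise. Constant functions, including zero, belong to both classes.

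For a tuple~$x$ and a set~$S$ of indices, $x_S$ is the subtuple indexed
by~$S$. Addition in $\mathrm{GF}(2)$ is written~$\oplus$. Hardness and
completeness refer to polynomial-time Turing reductions, denoted by
$\redT$.

\subsection{The Result}

\begin{theorem}[Dyer, Goldberg and Jerrum~\cite{DGJ}]\label{thm:main}
Let $\F\subseteq\F_2$ be finite. If all functions in $\F$ are of product
type, or all are pure affine, then $\nCSP(\F)$ is in\/ \FP. In every other
case $\nCSP(\F)$ is \FPnP-complete.
\end{theorem}

\begin{proof}
The algorithms and the upper bound are those of~\cite{DGJ}. If all the
functions are of product type, replace each constraint by its factors, and
join two variables when an equality or disequality is applied to them. Up
to the constant factors, $Z(I)$ is the product of the partition functions
of the connected components. Within a component, the value of one variable
forces all the others, so there are at most two assignments to weigh.

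If all the functions are pure affine, then the assignments of non-zero
weight are the solutions of a linear system over $\mathrm{GF}(2)$, and they
all have the same weight. Gaussian elimination counts them.

For any $\F$, let $D$ be a common denominator of the values of its
functions. Then $D^mZ(I)$ counts the tuples $(\sigma,t_1,\dots,t_m)$ in
which each $t_r$ is an integer with $1\leq t_r\leq Df_r(\sigma(s_r))$. So
$\nCSP(\F)$ is in \FPnP, and it is complete for this class as soon as it is
\nP-hard. In the remaining case of the theorem, \nP-hardness is given by
Lemma~\ref{lem:main}.
\end{proof}

\begin{lemma}\label{lem:main}
Let $f,g\in\F_2$, possibly equal. If $f$ is not of product type and $g$ is
not pure affine, then $\nCSP(\{f,g\})$ is \nP-hard.
\end{lemma}

Section~\ref{sec:tools} sets up the tools for this lemma, and
Section~\ref{sec:proof} proves it.

\section{Tools for proving hardness}\label{sec:tools}

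\subsection{Products and projections}

A function $h$ is \emph{definable} from $\F$ if $h(x)=\sum_z w_J(x,z)$ for
some instance~$J$ of $\nCSP(\F)$ whose variables are divided into two
tuples, $x$ and~$z$. Every member of~$\F$ is definable. A product of
definable functions, on possibly overlapping sets of variables, is
definable: take the union of the instances, keeping their summed variables
distinct. A \emph{projection} of a definable function, obtained by summing
over some of its arguments, is also definable.

If $h$ is definable from~$\F$, then
\begin{equation}\label{eq:red}
 \nCSP(\{h\})\redT\nCSP(\F),
\end{equation}
because replacing each $h$-constraint by a copy of~$J$, with fresh
variables~$z$, preserves the partition function.

\subsection{A \#P-hard problem}

We identify a binary function with its $2\times2$ matrix of values. The
next lemma is a special case of the theorem of Bulatov and Grohe~\cite{BG}
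on weighted graph homomorphisms. The original proof of
Theorem~\ref{thm:main} takes it as known~\cite[Corollary~9]{DGJ}, and the
reader may do the same. For completeness, the appendix gives a short direct
proof.

\begin{lemma}[Bulatov and Grohe~\cite{BG}]\label{lem:spin}
If $H$ is a non-singular symmetric $2\times2$ matrix with positive rational
entries, then $\nCSP(\{H\})$ is \nP-hard.
\end{lemma}

\subsection{Weak balance}

Let $h\in\F_2$ have arity~$k$ and not be identically zero. The
\emph{random tuple of~$h$} is $X=(X_1,\dots,X_k)$, where
\[
 \Pr(X=x)=h(x)/Z_h,\qquad Z_h=\sum_x h(x).
\]
The marginal distributions of~$X$ are proportional to the projections
of~$h$. We say that $X_j$ is \emph{determined by} $X_S$ if it is a function
of~$X_S$, that is, if no value of $X_S$ occurs with positive probability
together with both values of~$X_j$.

Call $\F$ \emph{weakly balanced} if the random tuple~$X$ of every non-zero
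definable function has the following property, for all sets~$S$ of indices
and all $j\notin S$:
\begin{equation}\label{eq:alt}
 \text{$X_j$ is determined by $X_S$,\quad or\quad $X_j$ is independent of $X_S$.}
\end{equation}
This is the Boolean case of the definition in~\cite{CCL}, put into
probabilistic language, and the next lemma is also contained in that paper.
Its proof is the Gram matrix argument of~\cite[Lemma~12]{DGJ}, which is
credited there to Dyer, Goldberg and Paterson~\cite{DGP}.

\begin{lemma}\label{lem:gram}
If $\F$ is not weakly balanced, then $\nCSP(\F)$ is \nP-hard.
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:alt} fails for $j$, $S$ and the random tuple of a
definable function~$h$. For $a,b\in\{0,1\}$ and $y\in\{0,1\}^S$, put
\[
 p_b(y)=Z_h\Pr(X_j=b,\ X_S=y),\qquad H(a,b)=\sum_y p_a(y)\,p_b(y).
\]
The function $(b,y)\mapsto p_b(y)$ is a projection of~$h$, so the symmetric
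matrix~$H$ is definable. Since $X_j$ is not determined by~$X_S$, some $y$
has both $p_0(y)>0$ and $p_1(y)>0$. Hence all entries of~$H$ are positive.
Since $X_j$ is not independent of~$X_S$, the vectors $p_0$ and $p_1$ are
not proportional. Hence $\det H>0$, by the Cauchy--Schwarz inequality. Now
apply Lemma~\ref{lem:spin} and~\eqref{eq:red}.
\end{proof}

\section{The Proof of Lemma~\ref{lem:main}}\label{sec:proof}

We first show that a weakly balanced set can define only functions whose
random tuples consist of independent bits and parities of those bits. For
uniform distributions, the step from~\eqref{eq:alt} to linear equations is
familiar from the theory of ideal secret sharing and almost affine
codes~\cite{BD,BC,SA}. Here the bits may be biased.

\begin{lemma}\label{lem:basis}
Let $\F$ be weakly balanced, and let $X$ be the random tuple of a non-zero
definable function~$h$. Then there is a set~$B$ of indices such that
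\begin{enumerate}
\item[\rm(a)] the variables $X_i$, for $i\in B$, are non-constant and
mutually independent;
\item[\rm(b)] for each $j\notin B$, we have
$X_j=c_j\oplus\bigoplus_{i\in S_j}X_i$ for some $S_j\subseteq B$ and
$c_j\in\{0,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a maximal set~$B$, possibly empty, that satisfies~(a). Then $X_B$
takes every value in $\{0,1\}^B$ with positive probability. Fix
$j\notin B$. If $X_j$ were not determined by~$X_B$, it would be
non-constant and, by~\eqref{eq:alt}, independent of~$X_B$. This would
contradict maximality. So $X_j=\varphi(X_B)$ for some Boolean
function~$\varphi$.

Let $S_j$ be the set of arguments on which $\varphi$ depends. Take
$i\in S_j$, put $T=B\setminus\{i\}$, and write $X_j=\varphi(X_T,X_i)$. For
\emph{some} $y\in\{0,1\}^T$ we have $\varphi(y,0)\neq\varphi(y,1)$. The
event $\{X_T=y,\ X_j=\varphi(y,0)\}$ has positive probability and forces
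$X_i=0$, although $X_i$ is not constant. Thus $X_i$ is not independent of
$X_{T\cup\{j\}}$. By~\eqref{eq:alt}, it is determined by $X_{T\cup\{j\}}$,
which means that $\varphi(y,0)\neq\varphi(y,1)$ for \emph{every}~$y$.

So flipping an argument in $S_j$ always flips~$\varphi$, and flipping any
other argument never does. Therefore
$\varphi(x)\oplus\bigoplus_{i\in S_j}x_i$ is constant, which proves~(b).
\end{proof}

In terms of the function itself, (a) and~(b) say that
\begin{equation}\label{eq:form}
 h(x)=Z_h\,\prod_{i\in B}\Pr(X_i=x_i)\,
 \prod_{j\notin B}\Big[\,x_j=c_j\oplus\bigoplus_{i\in S_j}x_i\,\Big].
\end{equation}
The next lemma shows that a biased bit cannot take part in a parity of two
or more bits.

\begin{lemma}\label{lem:uniform}
Let $\F$ be weakly balanced. Suppose that the random tuple~$X$ of a
non-zero definable function satisfies {\rm(a)} and {\rm(b)} for some choice
of $B$, $S_j$ and~$c_j$. If $i\in S_j$ and $|S_j|\geq2$, then $X_i$ is
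uniformly distributed.
\end{lemma}

\begin{proof}
Put $T=B\setminus\{i\}$. By~(b), $X_j=X_i\oplus\ell(X_T)$, where the
function~$\ell$ takes both values because $|S_j|\geq2$. By~(a), for every
$y\in\{0,1\}^T$,
\[
 \Pr(X_j=0\mid X_T=y)=\Pr(X_i=\ell(y)).
\]
The right side lies strictly between $0$ and~$1$, so $X_j$ is not
determined by~$X_T$. By~\eqref{eq:alt}, the left side is therefore the same
for all~$y$. Hence $\Pr(X_i=0)=\Pr(X_i=1)$.
\end{proof}

As in~\cite{DGJ}, we finish by taking a unary weight from~$g$ and applying
it to a parity in~$f$. Both can now be read off from~\eqref{eq:form}.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Neither $f$ nor $g$ is identically zero. By Lemma~\ref{lem:gram}, it is
enough to assume that $\{f,g\}$ is weakly balanced and reach a
contradiction.

Write $g$ in the form~\eqref{eq:form}. Its support is affine. If all the
variables indexed by~$B$ were uniform, $g$ would be constant on its
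support, and so pure affine. Thus one of them is neither uniform nor
constant. Projecting $g$ onto that coordinate gives a definable unary
function~$u$ whose values $u(0)$ and $u(1)$ are positive and distinct.

Now write $f$ in the form~\eqref{eq:form}, and let $X$, $B$, $S_j$ and
$c_j$ refer to~$f$. If every $S_j$ had at most one element, each bracket
in~\eqref{eq:form} would be a unary function, an equality or a disequality,
and $f$ would be of product type. So we may choose $j$ with $|S_j|\geq2$,
and $i\in S_j$. By Lemma~\ref{lem:uniform}, $X_i$ is uniform.

The function $f'(x)=u(x_i)f(x)$ is also definable. By~\eqref{eq:form}, its
random tuple~$X'$ satisfies (a) and~(b) with the same set~$B$ and the same
equations, and $\Pr(X'_i=b)$ is proportional to~$u(b)$. Thus $X'_i$ is not
uniform, contrary to Lemma~\ref{lem:uniform}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Observe that
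\eqref{eq:alt} was applied only to $g$, $f$ and~$f'$, so it must fail for
one of these three functions. Each is defined by at most two constraints.
The matrix~$H$ of Lemma~\ref{lem:gram} is therefore defined by at most
four, as claimed in the introduction.

\section{Appendix}

We derive Lemma~\ref{lem:spin} from Valiant's theorem~\cite{Valiant} that
counting the independent sets of a graph is \nP-hard (equivalently,
counting the satisfying assignments of a monotone 2-CNF formula). The
ingredients are standard. We interpolate by repeating constraints, as
in~\cite{Valiant,DG}, and so count the cuts of a given size, as is done for
the Ising model in~\cite{JS}.

\begin{proof}[Proof of Lemma~\ref{lem:spin}]
Write $H=\left(\begin{smallmatrix}a&b\\ b&c\end{smallmatrix}\right)$ and
$\theta=b^2/(ac)$, so that $\theta>0$ and $\theta\neq1$. Let $G=(V,E)$ be a
graph with $m$ edges. Take a new vertex~$s$, and let $P$ be the list of
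$3m$ pairs containing a triangle $uv,us,vs$ for each edge $uv\in E$. For
$\sigma\colon V\cup\{s\}\to\{0,1\}$, define
\[
 \alpha(\sigma)=\prod_{xy\in P}H(\sigma(x),\sigma(y))^2,\qquad
 \beta(\sigma)=\prod_{xy\in P}H(\sigma(x),\sigma(x))\,H(\sigma(y),\sigma(y)).
\]
Both numbers lie in the set
$W=\{a^ib^jc^l : i,j,l\in\mathbb Z_{\geq0},\ i+j+l=6m\}$, which consists of
$O(m^2)$ rationals of $O(m)$ bits each. For $p,q\in W$, let $N(p,q)$ be the
number of~$\sigma$ with $\alpha(\sigma)=p$ and $\beta(\sigma)=q$. For
integers $0\leq r,t<|W|$, the quantity
\[
 \sum_\sigma\alpha(\sigma)^r\beta(\sigma)^t=\sum_{p,q\in W}p^rq^t\,N(p,q)
\]
is the partition function of an instance of $\nCSP(\{H\})$ with $6m(r+t)$
constraints. An oracle for $\nCSP(\{H\})$ thus gives a linear system for
the numbers $N(p,q)$. Its matrix is the Kronecker square of the Vandermonde
matrix on the distinct points of~$W$, and so is non-singular. Hence all the
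$N(p,q)$ can be found in polynomial time.

A pair in~$P$ contributes a factor~$1$ to $\alpha(\sigma)/\beta(\sigma)$ if
$\sigma$ agrees on its ends, and a factor~$\theta$ otherwise. So a triangle
contributes~$1$ if $\sigma$ is constant on it, and $\theta^2$ otherwise. It
follows that $\alpha(\sigma)/\beta(\sigma)=\theta^{2m}$ if and only if
$\sigma$ is constant on none of the $m$ triangles. This happens exactly
when $\{v\in V:\sigma(v)=\sigma(s)\}$ is independent in~$G$. Each
independent set arises from two assignments~$\sigma$, so the number of
independent sets is $\frac12\sum N(p,q)$, summed over all $p,q\in W$ with
$p/q=\theta^{2m}$.
\end{proof}

\end{document}
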